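\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\trf}{\widehat t_{rf}}
\newcommand{\mrf}{\widehat m_{rf}}
\newcommand{\Ln}[1]{\left\|#1\right\|_{L^2}}
\allowdisplaybreaks

\title{\bf\Large A necessary and sufficient condition for model-assisted inference through random forests}
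\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random forests are used in surveys to estimate population totals with the help of auxiliary variables. The design-based theory of the resulting estimator, due to Dagdoug, Goga and Haziza, rests on two unverified assumptions about the partitions built from the sample. We determine what holds without them. Let $n$ be the sample size, $n'$ the subsample size, $n_0$ the minimal node size and $q$ the number of candidate variables per split, and put $\rho^2=(n'^2/n)\min\{1,\log(eq)/n_0\}$. For every bounded population, every splitting rule and a class of designs that contains simple random, stratified and rejective sampling, the estimated mean has error $O\{(1+\rho)/\sqrt n\}$. If $\rho\to0$ and the number of trees grows, the estimator and its variance estimator are equivalent to those of a difference estimator. These results are sharp for CART forests: under simple random sampling, the studentized estimator is asymptotically standard normal for all nondegenerate populations if and only if $\rho\to0$. For subsamples proportional to $n$ and fixed $q$, the worst-case bias is of order $n_0^{-1/2}$, and not $n_0^{-1}$. Finally, a slight randomization of the CART split yields the earlier conclusions in their original range, with neither assumption.
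\end{abstract}

\section{Introduction}

Model-assisted estimators use predictions to gain precision, while their validity is meant to follow from the sampling design alone \citep{SSW,BO17}. This has been established for many smoothers, starting with local polynomials \citep{BO00}. Regression trees \citep{TE,MT} and random forests \citep{Br} are harder to analyse, because their partitions depend on the sampled responses in a discontinuous way.

Let $U=\{1,\dots,N\}$ be a finite population, and let $t_y=\sum_{k\in U}y_k$ be the parameter of interest. A vector $\bx_k\in\mathbb R^p$ is known for every unit. The values $y_k$ are observed on a sample $S$ of fixed size $n$, with membership indicators $I_k$ and inclusion probabilities $\pi_k$ and $\pi_{k\ell}$. For a prediction function $m$, write
\begin{equation}\label{dif}
\widehat t(m)=\sum_{k\in U}m(\bx_k)+\sum_{k\in S}\frac{y_k-m(\bx_k)}{\pi_k}.
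\end{equation}
If $m$ is independent of $S$, this is a design-unbiased difference estimator. \citet{DGH}, hereafter DGH, introduced $\trf=\widehat t(\mrf)$, where $\mrf$ is a random forest (RF) whose trees are grown on subsamples of size $n'$, with at least $n_0$ observations per terminal node. For $n'$ proportional to $n$, their Results 4.1--4.4 give
\begin{equation}\label{old}
N^{-1}\E|\trf-t_y|\le C\big(n^{-1/2}+n_0^{-1}\big)
\end{equation}
and, if $n_0\ge n^u$ with $u>1/2$, equivalence with a difference estimator, consistent variance estimation and asymptotic normality. Besides customary regularity conditions, they make two assumptions on the sample partitions $\widehat{\mathcal P}_S$. Their (H4) requires
\[
n\max_{k\ne\ell}\big|\E\{(I_k-\pi_k)(I_\ell-\pi_\ell)\mid\widehat{\mathcal P}_S\}\big|=O(1).
\]
Their (H5) requires population means over the sample partitions to converge to the forest grown on the population. Neither is proved there for CART.

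Later work avoids the difficulty by changing the estimator. \citet{SZ} use Rao--Blackwellized subsampling. \citet{DH} and \citet{ADHT} use cross-fitting, and assume that the learner converges to a fixed function; the latter also show that, without cross-fitting, a general learner can make \eqref{dif} inconsistent. For independent data, \citet{CSA} showed that bagging with $n'=o(\sqrt n)$ makes sample splitting unnecessary, again for a convergent learner. These results do not determine when $\trf$ itself is valid.

We answer this question in terms of
\begin{equation}\label{rho}
\gamma=\min\Big\{1,\sqrt{\log(eq)/n_0}\Big\},\qquad \rho=\frac{n'\gamma}{\sqrt n},
\end{equation}
where $q=m_{try}$ is the number of candidate variables per split.
\begin{enumerate}
\item For any splitting rule, the error of $\trf/N$ is $O\{(1+\rho)/\sqrt n\}$. If $\rho\to0$ and the number of trees grows, the equivalence, the variance estimation and the central limit theorem all hold. Assumptions (H4) and (H5) are replaced by a condition on the design alone. The dimension $p$ is arbitrary, $n/N$ may tend to zero, and $n_0$ may equal one.
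\item For CART, the error bound is attained up to a constant, and $\rho\to0$ is necessary. If $q$ is fixed, $n'=n^\alpha$ and $n_0=n^u$ with $0\le u<\alpha\le1$, the exact condition is $2\alpha<1+u$. In particular, (H4) cannot be deleted from the results of DGH, even if (H5) is kept.
\item In the range of DGH, both assumptions become unnecessary when the CART maximization is replaced by a soft maximization.
\end{enumerate}

Section~2 describes the forests, and Section~3 gives an expression for the bias. Section~4 contains the main results and their converses. The softened rule is studied in Section~5, and Section~6 concludes. Proofs are in the Appendix.

\section{Regression trees and random forests}

We identify a function $f$ of $\bx$ with its values $f_k=f(\bx_k)$ on $U$, and write
\[
Pf=N^{-1}\sum_{k\in U}f_k,\qquad \|f\|^2=Pf^2,\qquad w_k=n/(N\pi_k).
\]
Throughout, $2\le n<N$, $1\le n_0\le n'\le n$ and $1\le q\le p$.

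\subsection{Regression trees}

A tree is grown on a subsample $S'\subset S$. To each position $u$ of the infinite binary tree we attach in advance a set $Q_u$ of $q$ candidate variables. These sets are uniform, mutually independent, and independent of $(S,S')$. The node $A$ at position $u$ is either terminal (a leaf), or is cut into $A_L=A\cap\{x_j<\zeta\}$ and $A_R=A\setminus A_L$, with $j\in Q_u$.

Let $W(A)$ and $Y(A)$ be the sums of $w_k$ and of $w_ky_k$ over the units of $S'$ in $A$. With the convention $0/0=0$, the CART criterion is
\begin{equation}\label{cart}
L(A_L,A_R)=\frac1{W(A)}\left\{\frac{Y(A_L)^2}{W(A_L)}+\frac{Y(A_R)^2}{W(A_R)}-\frac{Y(A)^2}{W(A)}\right\}.
\end{equation}
Under equal probability sampling, this is the unweighted criterion used by DGH. A cut is \emph{admissible} if it uses a candidate variable and each child contains at least $n_0$ units of $S'$. A \emph{CART tree} takes an admissible cut maximizing \eqref{cart}, with ties broken in any way, and stops when no cut is admissible. In a leaf $A$ it predicts $\widehat\beta_A=Y(A)/W(A)$.

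\subsection{Random forests}

The forest is $\mrf=B^{-1}\sum_{b=1}^B\widehat m_b$, where the trees $\widehat m_b$ are independent and identically distributed given $S$. Our upper bounds require only the following.

\medskip\noindent\textbf{(C)} Each tree depends on $S$ only through an ordered simple random subsample of $n'$ units. It may use further randomization $\theta$, which includes $(Q_u)$ and is independent of the sample and subsample. It has at most $J=\lfloor n'/n_0\rfloor$ leaves, and on each leaf it is a constant in $[-1,1]$.

\medskip
For $|y_k|\le1$, this covers CART, pruned and honest trees, with weighted or unweighted means. It also covers $n'$ draws with replacement: the pattern of repetitions is made part of $\theta$, and the distinct units are the first ones of the ordered subsample.

Expectations are taken over the design and the randomization of the forest, the population being fixed. The \emph{mean forest} $\overline m=\E\,\widehat m_1$ is a nonrandom function.

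\section{Model-assisted estimation: the source of the bias}

Let $K_1,\dots,K_n$ be the units of $S$ in uniformly random order, and put $S^h=\{K_1,\dots,K_h\}$ and $\cG_h=\sigma(K_1,\dots,K_h)$. We take $(K_1,\dots,K_{n'})$ as the subsample of the first tree. For a set $s$ with $\PP(s\subset S)>0$, let
\[
\pi_{k|s}=\PP(k\in S\mid s\subset S),\qquad \Delta_{k\ell|s}=\mathrm{Cov}(I_k,I_\ell\mid s\subset S).
\]
Define the linear forms
\[
Z(f)=\sum_{k\in U}w_k(I_k-\pi_k)f_k,\qquad Z_h(f)=\sum_{k\in U}w_k(\pi_{k|S^h}-\pi_k)f_k .
\]

\begin{proposition}\label{prop}
For every $m$, we have $\widehat t(m)-t_y=(N/n)Z(y-m)$. If $f$ is determined by $\cG_h$ and $\theta$, then $\E\{Z(f)\mid\cG_h,\theta\}=Z_h(f)$. In particular, for every $B$,
\begin{equation}\label{bias}
N^{-1}\E(\trf-t_y)=-n^{-1}\E Z_{n'}(\widehat m_1).
\end{equation}
\end{proposition}

\begin{proof}
The first identity rearranges \eqref{dif}. Since $n$ is fixed, every ordered $h$-tuple of distinct units of $S$ has conditional probability $(n-h)!/n!$. Hence, given $\cG_h$ with $S^h=s$, the law of $S$ is the design conditioned on $s\subset S$. This gives the second identity, and \eqref{bias} follows.
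\end{proof}

\section{Asymptotic properties}

All the bounds below hold in finite samples. Limits refer to sequences of populations, designs and tuning parameters with $n\to\infty$. The populations need not be nested.

\subsubsection*{Assumptions}

There are constants $\lambda>0$ and $D\ge1$ such that, for every $s$ with $\PP(s\subset S)>0$ and every $k\notin s$:

\medskip\noindent\textbf{(A1)} $|y_k|\le1$;

\medskip\noindent\textbf{(A2)} $\pi_k\ge\lambda n/N$ and $\pi_{k|s}\le Dn/N$;

\medskip\noindent\textbf{(A3)} $\sum_{\ell\in U}|\Delta_{k\ell|s}|\le D\,\pi_{k|s}$.

\medskip\noindent For variance estimation we add:

\medskip\noindent\textbf{(A4)} all $\pi_{k\ell}$ are positive, and $\max_{k\in S}\sum_{\ell\in S}|1-\pi_k\pi_\ell/\pi_{k\ell}|\le D$ almost surely.

\medskip
After rescaling $y$, the regularity conditions (H1)--(H3) of DGH imply (A1), (A2), (A4) and the case $s=\emptyset$ of (A3). The new requirement is that this covariance bound survive conditioning. It is a form of $\ell_\infty$-independence \citep{KKS}.

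Suppose that $\Delta_{k\ell|s}\le0$ for all $s$ and all $k\ne\ell$. Then $\pi_{k|s}\le\pi_k$ for $k\notin s$. Also $\sum_\ell\Delta_{k\ell|s}=0$, so (A3) holds with $D=2$. This sign condition holds for all fixed-size strongly Rayleigh designs, which include simple random, stratified simple random, rejective and Sampford sampling \citep{BBL,BJ}. For these designs, (A2) and (A3) only require $\lambda\le N\pi_k/n\le D$.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\lambda$ and $D$ and may change from line to line. We write $\Ln{\xi}=(\E\xi^2)^{1/2}$.

\subsection{Asymptotic results}

\begin{result}\label{rate}
Under (C) and (A1)--(A3), for every $B\ge1$,
\[
\frac{|\E\trf-t_y|}N\le C\,\frac{n'\gamma}n,\qquad
\frac1N\Ln{\trf-t_y}\le C\left(\frac1{\sqrt n}+\frac{n'\gamma}n\right)=C\,\frac{1+\rho}{\sqrt n}.
\]
\end{result}

Thus $\trf$ is design-consistent whenever $n_0/\log(eq)\to\infty$ or $n'/n\to0$. For fixed $p$, this gives the consistency statement of DGH over its whole range $n_0\to\infty$, without (H4). The bound contains no $\log n$, and it involves the dimension only through $q$.

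\begin{result}\label{equiv}
Under (C) and (A1)--(A3),
\[
\frac{\sqrt n}N\Ln{\trf-\widehat t(\overline m)}\le C\left\{\rho+(n'/n)^{1/4}+B^{-1/2}\right\}.
\]
\end{result}

Since $n'/n\le\rho^2$, the right side tends to zero if $\rho\to0$ and $B\to\infty$. The individual partitions need not converge.

The variance estimator of DGH is $\widehat\V(\mrf)$, where
\[
\widehat\V(m)=\sum_{k\in S}\sum_{\ell\in S}\frac{\pi_{k\ell}-\pi_k\pi_\ell}{\pi_{k\ell}}\,
\frac{y_k-m(\bx_k)}{\pi_k}\,\frac{y_\ell-m(\bx_\ell)}{\pi_\ell}.
\]
For nonrandom $m$, this is the usual unbiased estimator of $\V\{\widehat t(m)\}$. Let $\check m_b$ be the tree that has the leaves of $\widehat m_b$ and predicts the population mean of $y$ in each of them. Put $\check m_{rf}=B^{-1}\sum_b\check m_b$.

\begin{result}\label{var}
Assume (C) and (A1)--(A4).
\begin{enumerate}
\item[(i)] $nN^{-2}\,\E|\widehat\V(\mrf)-\widehat\V(\overline m)|\le C\{(n'/n)^{1/4}+B^{-1/2}\}$.
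\item[(ii)] If the trees predict $\widehat\beta_A$, computed on $S^{n'}$, then for every possibly random $m$ with $|m|\le1$,
\[
nN^{-2}\,\E|\widehat\V(\mrf)-\widehat\V(m)|\le C(N/n)\big(\sqrt\gamma+\E\|\check m_{rf}-m\|\big).
\]
\end{enumerate}
\end{result}

Part (ii) applies to the setting of DGH, where $N/n$ is bounded and $\E\|\check m_{rf}-m\|\to0$ is an averaged form of (H5). There it removes (H4) and weakens $n_0\ge n^u$, $u>1/2$, to $n_0/\log(eq)\to\infty$.

As usual, a central limit theorem requires one for the difference estimator. For a sequence of functions $m$ independent of $S$, consider:

\medskip\noindent\textbf{(A5)} $nN^{-2}\widehat\V(m)$ exceeds a positive constant with probability tending to one, and $\{\widehat t(m)-t_y\}/\widehat\V(m)^{1/2}\to\mathcal N(0,1)$ in distribution.

\medskip
We call a sequence of populations \emph{nondegenerate} if $\liminf nN^{-2}\V\{\widehat t(\overline m)\}>0$. Under simple random sampling and (A1), nondegeneracy implies (A5) for $\overline m$, by \citet{Ha} and the consistency of the sample variance of bounded values.

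\begin{result}\label{clt}
Assume (C), (A1)--(A4), and (A5) for $\overline m$. If $\rho\to0$ and $B\to\infty$, then
\begin{equation}\label{student}
\frac{\trf-t_y}{\widehat\V(\mrf)^{1/2}}\xrightarrow{\ \mathcal L\ }\mathcal N(0,1).
\end{equation}
\end{result}

This follows from Results \ref{equiv} and \ref{var}(i) by Slutsky's lemma.

\begin{remark}
Conditions on $\pi_k$ and $\pi_{k\ell}$ alone cannot replace (A3). Let $U=\mathbb F_2^d$ and let $S$ be a uniformly chosen affine hyperplane. Then $\pi_k$ and $\pi_{k\ell}$ are those of simple random sampling with $n=N/2$. Let $y=\one_E$ for a fixed hyperplane $E$. As auxiliary variables take $\one_{s\cap E}$, for all affine hyperplanes $s\ne E,E^c$. Use CART with $q=p$, $n_0=1$ and $n'=\lceil n^{1/4}\rceil$, so that $\rho\to0$.

If $S\ne E,E^c$, every variable other than $\one_{S\cap E}$ differs from $y$ on at least a quarter of $S$. The probability that one of them fits the subsample exactly is at most $2N(3/4)^{n'}$. So each tree equals $\one_{S\cap E}$ with probability tending to one, and $\trf/t_y\to1/2$ in probability.
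\end{remark}

\subsection{Sharpness for CART}

In this subsection, the design is simple random sampling without replacement with $n\le N/2$. The forest consists of CART trees grown on subsamples drawn without replacement.

\begin{result}\label{lower}
There are absolute constants $c_0,c>0$ with the following property. For all $N,n,n',n_0,p,q$ with $n_0\le c_0n'$, there is a population with $y_k\in\{0,1\}$ such that, for every $B$,
\[
N^{-1}\E(t_y-\trf)\ge c\,n'\gamma/n.
\]
Consequently, the supremum of $N^{-1}\Ln{\trf-t_y}$ over populations satisfying (A1) is of exact order
\[
\frac1{\sqrt n}+\frac{n'}n\min\left\{1,\sqrt{\frac{\log(eq)}{n_0}}\right\}.
\]
\end{result}

A restriction such as $n_0\le c_0n'$ is needed, since no cut is admissible when $n_0>n'/2$.

\begin{result}\label{iff}
Fix sequences $N,n,n',n_0,p,q,B$ with $n_0\le c_0n'$ and $B\to\infty$. Consider all sequences of populations satisfying (A1).
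\begin{enumerate}
\item[(i)] $\trf$ is design-consistent for all of them if and only if $\rho=o(\sqrt n)$.
\item[(ii)] $\trf-t_y=O_\PP(N/\sqrt n)$ for all of them if and only if $\rho=O(1)$.
\item[(iii)] Each of them admits nonrandom functions $|m|\le1$ with $\trf-\widehat t(m)=o_\PP(N/\sqrt n)$ if and only if $\rho\to0$.
\item[(iv)] The limit \eqref{student} holds for all the nondegenerate ones if and only if $\rho\to0$.
\end{enumerate}
Moreover, if $\rho\to\infty$, root-$n$ consistency fails for a nondegenerate sequence in which the population mean of $y$ over a box tends to zero, uniformly over boxes.
\end{result}

In the last statement, $\check m_{rf}$ and any forest of population leaf means both tend to zero uniformly. The failure is therefore not caused by a lack of the convergence required in (H5).

If $n'$ is proportional to $n$, $n_0\to\infty$ and $n_0=o(n)$, then $\rho\to\infty$ and Result \ref{lower} is incompatible with \eqref{old}. So CART violates (H4) for these populations. With the common choice $n'=0.63n$ and $n_0=5$, the estimator is not even consistent for all populations.

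\section{A softened splitting rule for large subsamples}

The lower bound exploits two discontinuities: the stopping rule based on subsample counts, and the choice between nearly tied cuts. Both can be removed.

Call a cut \emph{allowed} if it uses a candidate variable, lies midway between two consecutive population values in the node, and leaves at least $n_0N/n'$ \emph{population} units in each child. Fix $\tau\in(0,1]$. A \emph{softened CART tree} stops when no cut is allowed. Otherwise it draws an allowed cut with probability proportional to
\[
\exp\{L(A_L,A_R)/\tau\}.
\]
It is grown on $S^{n'}$, predicts $\widehat\beta_A$, and satisfies (C). The \emph{census forest} $\widetilde m_{rf}$ consists of $B$ trees grown in the same way, except that \eqref{cart} and the leaf means are computed on all of $U$ with equal weights.

This way of drawing cuts is the exponential mechanism of \citet{MTa}. It has been used in trees for privacy \citep{FS} and for selective inference \citep{BP}.

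\begin{result}\label{soft}
Assume (A1)--(A4) and $n'\ge\delta n$, and put $\kappa=n\log(qN)/(\tau n_0)^2$. There are constants $c,C$, depending only on $\lambda,D,\delta$, such that the following holds if $\kappa\le c$. For every $B\ge1$, the softened forest can be coupled with a census forest $\widetilde m_{rf}$, independent of $S$, so that
\[
\frac{\sqrt n}N\E|\trf-\widehat t(\widetilde m_{rf})|+\frac n{N^2}\E|\widehat\V(\mrf)-\widehat\V(\widetilde m_{rf})|\le C\kappa^{1/4}.
\]
In particular, \eqref{student} holds if $\kappa\to0$ and (A5) holds for $\widetilde m_{rf}$.
\end{result}

Suppose that $n_0\ge n^u$ with $u>1/2$, and that $N$ and $q$ grow at most polynomially in $n$. Then $\kappa\to0$ for $\tau=n^{-\epsilon}$ with $0\le\epsilon<u-1/2$. This covers the range in which DGH obtain their equivalence, with the same kind of population-level target and without (H4) or (H5).

\section{Final remarks}

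Whether $\trf$ is valid for all populations is decided by $\rho$, which is known before any data are collected. Small terminal nodes do no harm if the subsamples are small enough. For example, bounded $n_0$ and $n'=o(\sqrt n)$ permit any number of leaves that is $o(\sqrt n)$, so the trees can be as large as those allowed by DGH.

The converse results concern worst-case populations, which is the relevant standard for a design-based guarantee. They do not rule out good behaviour of CART with large subsamples under a particular smooth superpopulation model, and we leave that question open. Designs of random size and unbounded survey variables are not treated.

\section*{Appendix}

Put $G_h(f)=\sum_{k\in S^h}w_kf_k-hPf$ and $G=G_{n'}$, so that $G_n=Z_n=Z$. Given $\cG_i$ with $S^i=s$, the units $K_{i+1},\dots,K_n$ are exchangeable, and $K_{i+1}=k$ with probability $\pi_{k|s}/(n-i)$ for $k\notin s$. Note that $\Delta_{k\ell|s}=0$ if $k$ or $\ell$ is in $s$. By (A2), (A3) and $2|g_kg_\ell|\le g_k^2+g_\ell^2$,
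\begin{equation}\label{condvar}
\V\Big(\sum_{k\in S}g_k\Bigm|\cG_i\Big)\le D\sum_{k\notin s}\pi_{k|s}\,g_k^2\le D^2n\|g\|^2 .
\end{equation}

\subsection*{Four lemmas}

The first lemma uses the martingale that reveals the sample one unit at a time, as in \citet{PPe}.

\begin{lemma}\label{mgf}
Let $1\le h\le n$, and let $X$ be $Z_h$ or $G_h$. For nonrandom $|f|\le2$ and $|t|\le c$,
\begin{equation}\label{bern}
\E e^{tX(f)}\le\exp(Ct^2h\|f\|^2).
\end{equation}
There is also a random positive measure $\nu$ on $U$, of mass at most $Ch$, such that $|X(f)|\le\nu(|f|)$ for all $f$, and $\E e^{c\nu(g)}\le e^{ChPg}$ for nonrandom $0\le g\le2$. Finally, $|Z_{i+1}(f)-Z_i(f)|\le C$ for all $i<n$ and $|f|\le2$.
\end{lemma}

\begin{proof}
Put $h_0=\lceil n/2\rceil$. With $s=S^i$ and $k=K_{i+1}$,
\[
\xi_i:=Z_{i+1}(f)-Z_i(f)=\sum_\ell\frac{\Delta_{k\ell|s}}{\pi_{k|s}}w_\ell f_\ell .
\]
Define $\nu_i(g)=\sum_\ell|\Delta_{k\ell|s}|w_\ell g_\ell/\pi_{k|s}$. By (A2) and (A3), $\nu_i(1)\le D/\lambda$, which proves the last claim. For $i<h_0$ and $g\ge0$, the symmetry of $\Delta_{k\ell|s}$ gives
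\begin{equation}\label{nui}
\E\{\nu_i(g)\mid\cG_i\}\le\frac D{\lambda(n-i)}\sum_{\ell\notin s}\pi_{\ell|s}\,g_\ell\le CPg .
\end{equation}
Since $\xi_i^2\le\nu_i(1)\nu_i(f^2)$, the first $h_0$ increments have conditional variance at most $C\|f\|^2$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ now yields \eqref{bern} for $Z_h$, $h\le h_0$.

For $h\le h_0$, the Doob martingale of $G_h(f)$ has, for $i<h$, the increments
\[
(1-\omega_i)\big[(wf)_{K_{i+1}}-\E\{(wf)_{K_{i+1}}\mid\cG_i\}\big]+\omega_i\xi_i,\qquad \omega_i=\frac{h-i-1}{n-i-1}.
\]
They satisfy the same bounds, so \eqref{bern} holds for $G_h$. For $h>h_0$, we have $G_h(f)=(h/h_0)\E\{G_{h_0}(f)\mid S^h\}$ and $Z_h(f)=\E\{G_n(f)\mid S^h\}$, and Jensen's inequality applies.

For $Z_h$ with $h\le h_0$, take $\nu=\sum_{i<h}\nu_i$, and use \eqref{nui} together with $e^x\le1+2x$ on $[0,1]$. In the other cases take $\nu=Z_h+2nP$ or $\nu=G_h+2hP$, and use \eqref{bern} with $\|g\|^2\le2Pg$.
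\end{proof}

By Chernoff's method, \eqref{bern} implies
\begin{equation}\label{tail}
\PP\big\{|X(f)|>C(\|f\|\sqrt{hx}+x)\big\}\le2e^{-x},\qquad x>0.
\end{equation}
Let $A$ be a fixed nonempty set of units, with population mean $\beta_A$, and put $\mu_A=n'P\one_A$. Then $\mu_A(\widehat\beta_A-\beta_A)=G(y\one_A)-\widehat\beta_AG(\one_A)$. Since $|\widehat\beta_A|\le1$ and $|\beta_A|\le1$, it follows that
\begin{equation}\label{leaf}
\PP\big\{|\widehat\beta_A-\beta_A|>C\min(1,\sqrt{x/\mu_A})\big\}\le4e^{-x}.
\end{equation}

Given the candidate sets $(Q_u)$, let $\cF$ be the class of all trees that respect these sets, have at most $J$ leaves and take values in $[-1,1]$. The VC bound $O\{J\log(Jp)\}$ of \citet{LLM}, or a union bound over nodes as in \citet{WW}, would lose a logarithm. The next lemma avoids this loss by encoding the sizes of the leaves instead of the positions of the cuts.

\begin{lemma}\label{brackets}
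For $0<\epsilon\le1$, there are at most $(2000q/\epsilon^3)^J$ pairs of functions $-1\le f^-\le f^+\le1$ on $U$, with $\|f^+-f^-\|\le\epsilon$, such that every $f\in\cF$ lies between the two functions of some pair.
\end{lemma}

\begin{proof}
Put $d=\max\{1,\lfloor\epsilon^2N/(8J)\rfloor\}$, so that $N/d\le16J/\epsilon^2$. Give the root a fixed set of $d\lfloor N/d\rfloor$ units, and discard the other units. At each internal node of $f$, sort the units it has received by the splitting variable, breaking ties by label, and divide them into consecutive packets of size $d$. At most one packet has units on both sides of the cut. Discard that packet, and pass each other packet to the appropriate child. Nothing is discarded if $d=1$. Otherwise at most $Jd\le\epsilon^2N/8$ units are discarded.

Record the shape of the tree, the variable used at each internal node, whether a packet was discarded there, and the number of packets received by each leaf. Summing upwards recovers the number of packets at every node. Going down from the root then recovers the set received by every node. The number of possible records is at most
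\[
4^Jq^J2^J\binom{\lfloor N/d\rfloor+J}{J}\le(136eq/\epsilon^2)^J .
\]
Divide $[-1,1]$ into at most $5/\epsilon$ intervals of length at most $\epsilon/2$, and record also which interval contains each leaf value. Let $[f^-,f^+]$ be that interval on the units received by the leaf, and $[-1,1]$ on the discarded units. Then $\|f^+-f^-\|^2\le\epsilon^2/4+4\epsilon^2/8$.
\end{proof}

\begin{lemma}\label{chain}
For $X\in\{Z_{n'},G\}$ and nonrandom $|\phi|\le1$, we have $\Ln{\sup_{f\in\cF}|X(\phi f)|}\le Cn'\gamma$.
\end{lemma}

\begin{proof}
Condition on $(Q_u)$. If $\gamma=1$, the bound on the mass of $\nu$ suffices. Otherwise $1\le J\log(eq)\le n'\gamma^2$, and we use chaining. Let $i_*\ge1$ be the least integer with $2^{-i_*}\le\gamma$. For $f\in\cF$ and $i\ge1$, let $[f_i^-,f_i^+]$ be its bracket of size $2^{-i}$, and put $f_0^-=0$. Then
\[
|X(\phi f)|\le\sum_{i=1}^{i_*}\big|X\{\phi(f_i^--f_{i-1}^-)\}\big|+\nu(f_{i_*}^+-f_{i_*}^-).
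\]
At level $i$ there are at most $\exp(Cin'\gamma^2)$ differences, each of norm at most $3\cdot2^{-i}$. By \eqref{tail} and a union bound, the maximum at level $i$ has $L^2$ norm at most $C(2^{-i}\sqrt i\,n'\gamma+in'\gamma^2)$. By the exponential bound for $\nu$ and a union bound, the maximum of the last term has $L^2$ norm at most $C(n'\gamma+i_*n'\gamma^2)$. Add these bounds and use $i_*^2\gamma\le C$.
\end{proof}

The last lemma extends Hoeffding's variance bound for $U$-statistics to dependent sampling. Its proof is a local-to-global argument of the kind used by \citet{AL}.

\begin{lemma}\label{contract}
Let $\xi$ be a centered, bounded function of $(K_1,\dots,K_j,\theta)$, and let $2j\le h\le n$. Then $F=\E(\xi\mid S^h)$ satisfies $\E F^2\le(2Dj/h)\E\xi^2$.
\end{lemma}

\begin{proof}
Fix $i<j$ and work conditionally on $\cG_i$. Write $\E(F\mid\cG_{i+1})-\E(F\mid\cG_i)=g(K_{i+1})$, and let $v_i$ be its conditional variance. By exchangeability, the quantity
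\[
r^{-1}\V\Big\{\sum_{t=i+1}^{i+r}g(K_t)\Bigm|\cG_i\Big\}
\]
is affine in $r$. It equals $v_i$ at $r=1$, and it is at most $Dv_i$ at $r=n-i$ by \eqref{condvar}. So it is at most $Dv_i$ at $r=h-i$. As $F$ is symmetric in $K_1,\dots,K_h$,
\[
(h-i)v_i=\E\Big\{F\sum_{t=i+1}^hg(K_t)\Bigm|\cG_i\Big\}\le\{\E(F^2\mid\cG_i)\,D(h-i)v_i\}^{1/2}.
\]
Hence $\E v_i\le(2D/h)\E F^2$. Summing over $i<j$ gives $\E\{\E(F\mid\cG_j)^2\}\le(2Dj/h)\E F^2$. Finally, $\E F^2=\E\{\xi\,\E(F\mid\cG_j)\}$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection*{Proofs of the upper bounds}

\noindent\textbf{Proof of Result \ref{rate}.}
Lemma \ref{chain} gives $\Ln{Z_{n'}(\widehat m_1)}\le Cn'\gamma$, and \eqref{bias} then bounds the bias. By Proposition \ref{prop} and \eqref{condvar}, both $Z(y)$ and $(Z-Z_{n'})(\widehat m_1)$ have $L^2$ norm at most $C\sqrt n$. Thus $\Ln{Z(y-\widehat m_b)}\le C(\sqrt n+n'\gamma)$ for each $b$. Average over $b$. \qed

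\medskip\noindent\textbf{Proof of Result \ref{equiv}.}
Put $f_b=\widehat m_b-\overline m$. We must bound $n^{-1/2}\Ln{B^{-1}\sum_bZ(f_b)}$. Since $\sqrt{n'}\le n'\gamma$, the preceding proof and Lemma \ref{mgf} give
\[
\Ln{Z_{n'}(f_1)}\le Cn'\gamma,\qquad \Ln{Z(f_1)}\le C(\sqrt n+n'\gamma).
\]
This settles the case $n'>n/4$, so assume $n'\le n/4$.

Let $\overline f=\E(f_1\mid S)$. Given $S$, the variables $Z(f_b)$ are independent with mean $Z(\overline f)$. Therefore
\[
\Big\|B^{-1}\sum_bZ(f_b)-Z(\overline f)\Big\|_{L^2}\le C(\sqrt n+n'\gamma)B^{-1/2}.
\]
To bound $Z(\overline f)$, we insert a sample of intermediate size $h=\lceil\sqrt{nn'}\rceil\in[2n',n]$. Let $g=\E(f_1\mid S^h)$. Lemma \ref{contract}, applied at each $\bx_k$, gives $\E\|g\|^2\le Cn'/h$. Given the set $S^h$, the tree is independent of $S$. Hence $\overline f=\E(g\mid S)$, and so $\Ln{Z(\overline f)}\le\Ln{Z(g)}$. The coefficients of $Z_h$ depend only on $S^h$, so that
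\[
Z(g)=(Z-Z_h)(g)+\E\big\{(Z_h-Z_{n'})(f_1)+Z_{n'}(f_1)\bigm|S^h\big\}.
\]
By \eqref{condvar}, the first term has $L^2$ norm at most $C\sqrt{nn'/h}$. Given $\cG_{n'}$ and $\theta$, the term $(Z_h-Z_{n'})(f_1)$ is a sum of at most $h$ bounded martingale increments. Thus
\[
\Ln{Z(\overline f)}\le C\big(\sqrt{nn'/h}+\sqrt h+n'\gamma\big)\le C\sqrt n\,\{(n'/n)^{1/4}+\rho\},
\]
which completes the proof. \qed

\medskip\noindent\textbf{Proof of Result \ref{var}.}
For $|m|,|m'|\le1$, Assumptions (A1), (A2) and (A4) give
\begin{equation}\label{lip}
\frac n{N^2}|\widehat\V(m)-\widehat\V(m')|\le\frac Cn\sum_{k\in S}|m_k-m'_k| .
\end{equation}
For (i), we may assume $n'\le n/4$, and we keep the notation of the preceding proof. By conditional independence of the trees, Jensen's inequality and (A2),
\[
\E\sum_{k\in S}|\mrf(\bx_k)-\overline m(\bx_k)|\le\frac{2n}{\sqrt B}+\E\sum_{k\in S}|g_k|
\le\frac{2n}{\sqrt B}+2h+Dn\,\E\|g\| .
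\]
This is at most $Cn\{B^{-1/2}+(n'/n)^{1/4}\}$.

For (ii), let $d=\widehat m_1-\check m_1$, which is constant on leaves. We have $P\{d(y-\check m_1)\}=0$ and $\sum_{k\in S^{n'}}w_kd_k\{y_k-\widehat m_1(\bx_k)\}=0$. It follows that $n'\|d\|^2=G(dy)-G(d\widehat m_1)$. Both $d/2$ and $d\widehat m_1/2$ belong to $\cF$, so $\E\|d\|^2\le C\gamma$ by Lemma \ref{chain}. Now apply \eqref{lip} and the inequality $\sum_{k\in S}|f_k|\le N\|f\|$. \qed

\subsection*{Proofs of the converses}

Under simple random sampling, $w_k=1$ and $\pi_{k|S^{n'}}=(n-n')/(N-n')$ for $k\notin S^{n'}$. Hence
\begin{equation}\label{srs}
Z_{n'}=\frac{N-n}{N-n'}\,G,\qquad\text{with }\ \frac12\le\frac{N-n}{N-n'}\le1 .
\end{equation}
A \emph{group} $g$ is a set of units sharing the same $\bx$. Its subsample count $n_g$ is hypergeometric with mean $\mu_g=n'|g|/N$. Since $n'/N\le1/2$, the possible values of $\mu_g$ are at most $1/2$ apart.

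A hypergeometric variable is distributed as a sum of independent Bernoulli variables \citep{VM}. So it obeys the Chernoff bounds, its variance $\sigma^2$ is at most its mean, and its fourth central moment is at most $3\sigma^4+\sigma^2$. If $1/2\le\mu_g\le n'/2$, then $\sigma^2\ge\mu_g/4\ge1/8$, and H\"older's inequality gives
\begin{equation}\label{anti}
\E|n_g-\mu_g|\ge\sigma/\sqrt{11}\ge\sqrt{\mu_g}/7 .
\end{equation}

\begin{lemma}\label{construction}
If $n_0\le c_0n'$, there is a population made of groups, one of which, $R$, has at least $N/2$ units, and a function $z$ with values in $\{0,1\}$, constant on groups and zero on $R$, with the following property. Let either $y=z$, or $y=az+\varepsilon$, where $a\in(0,1)$ is irrational and $\varepsilon$ takes values in $\{-1,0,1\}$ and vanishes outside $R$. Let $\widehat z$ be the subsample mean of $z$ in the leaves of the CART tree grown on $y$. Then $\E G(\widehat z)\ge cn'\gamma$, where $c$ is an absolute constant.
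\end{lemma}

\begin{proof}
\emph{Layout.} When $y=z$, put $a=1$. Let $M$ be a large constant and $H=\lfloor n'/(4Mn_0)\rfloor$. For $1\le\ell\le H$, \emph{anchor} $\ell$ is a group at $(\ell,\dots,\ell)$ with mean count in $[Mn_0,Mn_0+1/2]$. For $\ell<H$, \emph{block} $\ell$ is a union of groups in $[\ell,\ell+1]^p$ on which $z=1$, with total mean count at most $n_0$. Anchors and blocks use at most $N/2$ units. The other units form $R$, placed at the origin.

Since nodes are boxes, a node containing points $\bx\le\bx'$ contains every point between them in the coordinatewise order. Call an anchor \emph{full} if its count is at least $Mn_0/2$. This fails with probability at most $e^{-M/8}$. No leaf contains two full anchors, since any variable would give an admissible cut between them.

For $2\le\ell\le H-2$, define the following sums over anchor $\ell$ and the groups of block $\ell$:
\[
X_\ell=\sum_g(n_g-\mu_g)\widehat z(g),\qquad V_\ell=\sum_g|n_g-\mu_g|.
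\]
We give two choices of blocks. Each comes with an integer $r\ge1$, events $\Omega_\ell$, and variables $X^*_\ell=\sum_g(n_g-\mu_g)z^*_g$, with random $z^*_g\in\{0,1\}$, such that
\begin{equation}\label{goal}
\E X^*_\ell\ge\frac{\sqrt{rn_0}}{42},\qquad
|X_\ell-X^*_\ell|\le\frac4MV_\ell\ \text{ on }\Omega_\ell,\qquad
\Ln{V_\ell}\le3\sqrt{Mrn_0}.
\end{equation}
On the anchor we take $z^*_g=z(g)$, so this term of $X_\ell^*$ has mean zero. We always have $|X_\ell-X^*_\ell|\le V_\ell$. With $\eta_\ell=\PP(\Omega_\ell^c)$, \eqref{goal} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{period}
\E X_\ell\ge\sqrt{rn_0}\left(\frac1{42}-\frac{12}{\sqrt M}-3\sqrt{M\eta_\ell}\right).
\end{equation}

\emph{First construction: bias from the stopping rule.} Take $r=1$, and $z=0$ on all anchors. Block $\ell$ is a single group $g$, with all coordinates equal to $\ell+1/2$ and $\mu_g\in(n_0-1/2,n_0]$. Put $z^*_g=\one\{n_g\ge n_0\}$. Then
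\[
\E X^*_\ell=\E(n_g-\mu_g)_+=\tfrac12\E|n_g-\mu_g|,
\]
and \eqref{anti} gives the first part of \eqref{goal}. The third part follows from $\V(n_g)\le\mu_g$.

Let $\Omega_\ell$ be the event that anchors $\ell-1,\dots,\ell+2$ are full, so that $\eta_\ell\le4e^{-M/8}$. On $\Omega_\ell$, consider blocks $\ell-1,\ell,\ell+1$. A block with count at least $n_0$ forms a leaf by itself, since it could otherwise be cut from an adjacent anchor. A block with a smaller count shares a leaf with an adjacent anchor. The leaves of anchors $\ell$ and $\ell+1$ thus have $\widehat z\le2n_0/(Mn_0/2)=4/M$. This proves the second part of \eqref{goal}.

\emph{Second construction: bias from the choice of variable.} Suppose $q\ge4$ and $n_0\ge8$, and take
\[
r=\min\{\lfloor\tfrac12\log_2q\rfloor,\lfloor n_0/8\rfloor\}.
\]
Let $z$ alternate between $0$ and $1$ on successive anchors. Block $\ell$ consists of $r$ pairs of groups $(i,+)$ and $(i,-)$, all with the same mean count $\mu\in[n_0/(8r),n_0/(4r)]$. Assign to each variable $j$ a pattern $\sigma^j\in\{+,-\}^r$, using each pattern at least $\lfloor p2^{-r}\rfloor$ times. Set $x_j=\ell+1$ on the groups $(i,\sigma^j_i)$, and $x_j=\ell$ on the other groups of the block.

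In each pair, put $z^*_g=1$ for the group with the larger count and $z^*_g=0$ for the other, breaking ties arbitrarily. For a pair $g,g'$, the quantity $\E(n_{g'}\mid n_g)-\mu$ is a negative multiple of $n_g-\mu$. So
\[
\E\max(n_g,n_{g'})-\mu=\tfrac12\E|n_g-n_{g'}|\ge\tfrac12\E|n_g-\mu|.
\]
With \eqref{anti}, this gives the first part of \eqref{goal}. The third follows from $2r\sqrt\mu\le\sqrt{rn_0}$.

Let $\Omega_\ell$ be the event that the following three conditions hold:
\begin{itemize}
\item anchors $\ell-1,\dots,\ell+2$ are full;
\item blocks $\ell-1,\ell,\ell+1$ each have count less than $n_0$;
\item all $2^r$ patterns occur among the candidate variables at the node $A$ whose cut separates anchors $\ell$ and $\ell+1$.
\end{itemize}
On $\Omega_\ell$, the node $A$ contains all of block $\ell$, and its cut sends one group of each pair to each side. The block is too small to supply a leaf. So each of its groups ends in the leaf of the anchor, $\ell$ or $\ell+1$, on its side of the cut. In these two leaves, $\widehat z$ is within $4/M$ of the anchor's value of $z$. The second part of \eqref{goal} follows if the cut sends the largest possible count to the anchor with $z=1$.

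We show this by a convexity argument, in the spirit of \citet{FI}. Suppose $z=0$ on anchor $\ell$; the other case is its mirror image. Divide the subsample units in $A$ into three sets. Let $E_2$ consist of those in block $\ell$, anchor $\ell+1$ or block $\ell+1$; they all have $y=a$. Let $E_1$ and $E_3$ consist of those that come before and after. Put $\Sigma_i=\sum_{k\in E_i}(y_k-a)$. The set $E_1$ contains units with $z=0$. Hence $\Sigma_1<0$ when $y=z$, and $\Sigma_1\ne0$ when $a$ is irrational.

A cut between anchors $\ell$ and $\ell+2$ sends $E_1$ to the left, together with some number $t$ of units of $E_2$. The criterion \eqref{cart} is unchanged when $a$ is subtracted from $y$, so it is an increasing affine function of
\[
F(t)=\frac{\Sigma_1^2}{|E_1|+t}+\frac{\Sigma_3^2}{|E_2|+|E_3|-t}.
\]
This function is strictly convex. If $E_3$ is empty, it is strictly decreasing. If $E_3$ is not empty, then $A$ contains anchor $\ell+2$, and a cut between anchors $\ell+1$ and $\ell+2$ is admissible and has a larger $t$ than the chosen cut. In both cases, an admissible cut between anchors $\ell$ and $\ell+1$ with a smaller $t$ than the chosen one would contradict optimality. All patterns are available, so the chosen cut sends the larger group of each pair to anchor $\ell+1$. This proves \eqref{goal}.

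It remains to bound $\eta_\ell$. A block has mean count at most $n_0/2$, so its count reaches $n_0$ with probability at most $e^{-n_0/6}$. A set $Q_u$ misses some pattern with probability at most $2^r\exp(-q2^{-r-1})\le\sqrt q\,e^{-\sqrt q/2}$. The event that position $u$ is a node of the tree is independent of $Q_u$. There are at most $2n'/n_0$ nodes, and each separates at most one pair of consecutive anchors. Hence, for $H\ge4$,
\[
\frac1{H-3}\sum_{\ell=2}^{H-2}\eta_\ell\le4e^{-M/8}+3e^{-n_0/6}+CM\sqrt q\,e^{-\sqrt q/2}.
\]

\emph{Conclusion.} Choose $M$ large, and then a large constant $C_*$. Use the second construction if $\min(q,n_0)\ge C_*$, and the first otherwise. In both cases $r\ge c\min\{n_0,\log(eq)\}=cn_0\gamma^2$. By \eqref{period} and the concavity of the square root, $\sum_\ell\E X_\ell\ge(H-3)\sqrt{rn_0}/84$.

The terms of $G(\widehat z)$ not included in this sum come from $R$, three anchors and two blocks. Their expected absolute values add up to at most $4\sqrt{n'}+2\sqrt{rn_0}$, and $n'\le4M(H+1)n_0$. If $c_0$ is small enough, $H$ is so large that $\E G(\widehat z)\ge H\sqrt{rn_0}/100\ge cn'\gamma$.
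\end{proof}

\noindent\textbf{Proof of Result \ref{lower}.}
Take $y=z$ in Lemma \ref{construction}, and use \eqref{bias} and \eqref{srs}. For the term $n^{-1/2}$, take all $\bx_k$ equal, with $y_k=1$ on $\lfloor N/2\rfloor$ units and $y_k=0$ elsewhere. Then $\trf/N$ is the sample mean, whose variance is of order $1/n$. The upper bound is Result \ref{rate}. \qed

\medskip\noindent\textbf{Proof of Result \ref{iff}.}
Sufficiency follows from Results \ref{rate}--\ref{clt}. For necessity, put $T=\sqrt n(\trf-t_y)/N$, and work along any subsequence on which $\rho\to\rho_\infty\in(0,\infty]$. On it, $n'\ge\rho\sqrt n\to\infty$.

For $y=z$ we have $-\E T\ge c\rho$ and $\Ln T\le C(1+\rho)$. By the Paley--Zygmund inequality, $\PP(|T|\ge c\rho/2)$ is bounded away from zero. This proves necessity in (i) and (ii). The same argument applies to $\sqrt n\{\trf-\widehat t(m)\}/N$, which differs from $T$ by a centered variable bounded in $L^2$. This proves necessity in (iii).

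For (iv), take $y=az+\varepsilon$, where $\varepsilon=\pm1$ on $R$ and $\sum_R\varepsilon_k=0$; one value is zero if $|R|$ is odd. These populations are nondegenerate, because $\overline m$ is constant on $R$. Let $\overline\varepsilon_b$ be the mean of $\varepsilon$ over the units of the $b$th subsample in $R$. By \eqref{leaf}, $\Ln{\overline\varepsilon_b}\le C/\sqrt{n'}$. We can write $\widehat m_1=a\widehat z+\overline\varepsilon_1f$ with $f\in\cF$. Lemmas \ref{chain} and \ref{construction} then give
\begin{equation}\label{noisy}
-\E T\ge ca\rho-C\rho/\sqrt{n'},\qquad \Ln T\le C(1+a\rho).
\end{equation}
For the second bound, we used $|Z_{n'}(f)|\le Cn'$ and the proof of Result \ref{rate}.

The quantity $s^2=nN^{-2}\widehat\V(\mrf)$ is $1-n/N$ times the sample variance of the residuals. These equal $\varepsilon+e$, where $e=az-\mrf$ is constant on $R$ and $\max_k|e_k|\le a+o_\PP(1)$. The sample covariance of $\varepsilon$ and $e$ is $O(n^{-1}|\sum_S\varepsilon_k|)=o_\PP(1)$. Along a further subsequence, $(1-n/N)|R|/N\to s_0^2\ge1/4$, and so
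\[
s_0-o_\PP(1)\le s\le s_0+a^2+o_\PP(1).
\]

Suppose first that $\rho_\infty<\infty$. Fix an irrational $a<\min(1,c\rho_\infty)$, with $c$ as in \eqref{noisy}. Along a further subsequence, $(T,s)$ converges in distribution to some $(T_\infty,s_\infty)$. Since $T$ is bounded in $L^2$, we have $-\E T_\infty\ge ca\rho_\infty>a^2$. If $\xi=T_\infty/s_\infty$ were standard normal, we would have $|\E T_\infty|=|\E\{(s_\infty-s_0)\xi\}|\le a^2$. So \eqref{student} fails.

Suppose now that $\rho_\infty=\infty$. Choose an irrational $a\in[\rho^{-1/2},2\rho^{-1/2}]$. Since $\rho\le\sqrt{n'}$, \eqref{noisy} and the Paley--Zygmund inequality show that $T$ is not tight, and hence neither is $T/s$. A box contains either all of $R$ or none of it, so the population mean over any nonempty box lies in $[0,a]$, and $a\to0$. This proves (iv) and the last statement. \qed

\subsection*{Proof of Result \ref{soft}}

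We control the effect of the choice of partition by relative entropy, an idea found in \citet{RZ}. Constants may now depend on $\delta$.

Let $\PP$ be the joint law of $(K_1,\dots,K_n)$, the candidate sets, and the cuts $\cT$ of the first tree. Let $\QQ$ be their law when $\cT$ is drawn by the census rule. Under $\QQ$, the candidate sets and $\cT$ are jointly independent of $(K_1,\dots,K_n)$. Let $\cK$ be the relative entropy of $\PP$ with respect to $\QQ$. We shall use the Donsker--Varadhan inequality
\begin{equation}\label{dv}
\E_\PP\Phi\le\cK+\log\E_\QQ e^\Phi .
\end{equation}

\emph{Step 1: $\cK\le C\kappa$.} Let $L^U$ be the census criterion, and let $X_A\le1$ be the maximum of $|L-L^U|$ over the allowed cuts of a node $A$. The allowed cuts are the same under the two laws. By Hoeffding's lemma, the relative entropy between the two distributions of the cut at $A$ is at most $X_A^2/(2\tau^2)$. The chain rule gives
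\begin{equation}\label{kl}
\cK\le\frac1{2\tau^2}\,\E_\PP\sum_{A\text{ internal}}X_A^2<\infty .
\end{equation}
The map $(Y,W)\mapsto Y^2/W$ is Lipschitz on the cone $|Y|\le W$, and $0\le L\le1$. Hence, for a fixed cut of a fixed node,
\[
|L-L^U|\le\frac C{\mu_A}\sum_{E\in\{A_L,A_R\}}\big\{|G(\one_E)|+|G(y\one_E)|\big\}.
\]
Here $\mu_A\ge n_0$. By \eqref{tail} and $|L-L^U|\le1$, we obtain $\E\exp(cn_0|L-L^U|^2)\le2$. A node has at most $qN$ allowed cuts, so $\E\exp(cn_0X_A^2)\le2qN$.

Under $\QQ$, condition on the tree and the candidate sets, pad the sum over internal nodes with zeros to $J$ terms, and apply Jensen's inequality. This gives
\[
\E_\QQ\exp\Big(cn_0J^{-1}\sum_AX_A^2\Big)\le2qN .
\]
By \eqref{dv} and \eqref{kl},
\[
\cK\le\frac{CJ}{\tau^2n_0}\{\cK+\log(2qN)\}\le C\kappa(\cK+1).
\]
Thus $\cK\le C\kappa\le1$ when $\kappa$ is small enough.

\emph{Step 2: coupling.} For each $b$, condition on the sample, the subsample and the candidate sets, and couple $\cT_b$ maximally with a census tree $\cT^*_b$. Do this independently over $b$. The trees $\cT^*_b$ are then independent and identically distributed, and independent of the sample and the subsamples. By Pinsker's inequality,
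\[
\PP(\cT_b\ne\cT^*_b)\le\sqrt{\cK/2}\le C\sqrt\kappa .
\]
Let $\widetilde m_b$ predict the population means in the leaves of $\cT^*_b$, and put $\widetilde m_{rf}=B^{-1}\sum_b\widetilde m_b$.

For nonrandom $|f|\le1$, Lemma \ref{mgf} and Azuma's inequality give $\E\exp\{cZ(f)^2/n\}\le2$. So $\E Z(\widetilde m_b)^2\le Cn$ and, by \eqref{dv}, $\E Z(\check m_b)^2\le Cn$. Since $\check m_b=\widetilde m_b$ when $\cT_b=\cT^*_b$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{s2}
\E|Z(\check m_b-\widetilde m_b)|\le C\sqrt n\,\kappa^{1/4}.
\end{equation}

\emph{Step 3: the leaf means.} For a fixed leaf $A$, put $\Gamma_A=|Z(\one_A)|\,|\widehat\beta_A-\beta_A|$. We have $nP\one_A\le\mu_A/\delta$. By \eqref{tail} and \eqref{leaf}, with probability at least $1-6e^{-x}$,
\[
\Gamma_A\le C(\sqrt{\mu_Ax}+x)\min(1,\sqrt{x/\mu_A})\le Cx .
\]
Jensen's inequality, used as in Step~1, gives $\E_\QQ\exp(cJ^{-1}\sum_{A\text{ leaf}}\Gamma_A)\le2$. By \eqref{dv},
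\begin{equation}\label{s3}
\E|Z(\widehat m_b-\check m_b)|\le\E_\PP\sum_{A\text{ leaf}}\Gamma_A\le CJ\le C\sqrt{n\kappa}.
\end{equation}
Adding \eqref{s2} and \eqref{s3} and averaging over $b$ proves the bound for the point estimator.

\emph{Step 4: the variance estimator.} For a fixed leaf $A$, \eqref{condvar} and \eqref{leaf} give $\Ln{\,|S\cap A|\,}\le CnP\one_A$ and $\|\widehat\beta_A-\beta_A\|_{L^2}\le Cn_0^{-1/2}$. The tree $\cT^*_b$ is independent of the sample and the subsample. Therefore
\begin{align*}
\frac1n\E\sum_{k\in S}|\widehat m_b(\bx_k)-\widetilde m_b(\bx_k)|
&\le2\PP(\cT_b\ne\cT^*_b)+\frac1n\E\sum_{A\text{ leaf of }\cT^*_b}|S\cap A|\,|\widehat\beta_A-\beta_A|\\
&\le C(\sqrt\kappa+n_0^{-1/2})\le C\kappa^{1/4}.
\end{align*}
Inequality \eqref{lip} completes the proof of the bound. The central limit theorem follows by Slutsky's lemma. \qed

\end{document}
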